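\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
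\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title[Mass formula and count for non-generic curves]{Mass formula and asymptotic count for non-generic curves in one dimensional families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri and Pries proved a mass formula for the non-ordinary curves in a generically ordinary one dimensional family of cyclic covers of $\bP^1$. We extend it to generically $\mu$-ordinary families. For covers branched at four points, we determine the formula and the weights of the smooth curves at every prime not dividing the degree. We then remove the weights. For every non-isotrivial one dimensional family of curves over a number field, the number of fibers modulo $p$ whose Newton polygon is not the generic one is $cp^e+O(p^{e-\eta})$, where $\eta>0$, and $c>0$ and $e\geq1$ are explicit functions of the Frobenius at $p$. This requires no hypothesis on the monodromy, on the generic Newton polygon, or on the splitting of $p$.
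\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $k=\overline{\mathbf F}_p$. Eichler and Deuring showed that the supersingular elliptic curves over $k$, weighted by $1/\#\Aut(E)$, have total mass $(p-1)/24$. For odd $p$, this says that the Legendre family has $\lfloor p/2\rfloor$ supersingular fibers. Two facts are behind this count. The Hasse invariant is a section of a line bundle of known degree, and its zeros are simple \cite{Igusa}.

Cavalieri and Pries \cite{CP} studied a one dimensional family $\cF$ of $\mu_d$-covers of $\bP^1$ with $n$ branch points. When the generic curve is ordinary, their main theorem is
\begin{equation}\label{ECP}
\sum_{[X]}\frac{\alpha_X}{\#\Aut(X,\tau)}=(p-1)\frac{\deg^{\cF}(\lambda_1)}{\delta^{\cF}}.
\end{equation}
Here $\alpha_X$ is the order of vanishing of the determinant of the Cartier operator, $\Aut(X,\tau)$ is the normalizer of $\mu_d$, $\lambda_1$ is the Hodge class, and $\delta^{\cF}$ is the degree of the base over its image in moduli. They also prove that $\alpha_X$ is at least the $a$-number $a(X)$, with equality if $n=4$ and $p\equiv1\bmod d$. From this they find the asymptotic number of non-ordinary curves in fourteen special families.

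Three questions remain. What replaces \eqref{ECP} at the primes where the action of $\mu_d$ forces every curve to be non-ordinary? What are the weights in general? And how many curves are there, when each is counted once? This paper addresses all three.

\subsection{Cyclic covers and $\mu$-ordinary curves}

Let $p\nmid d$ and fix an inertia type $a=(a_1,\dots,a_n)$. The Hodge bundle of a family of $\mu_d$-covers splits into eigenbundles $\bE_j$, for $0\neq j\in\ZZ/d\ZZ$, of ranks $f_j=-1+\sum_i\langle -ja_i/d\rangle$, where $\langle\cdot\rangle$ is the fractional part. A cover is \emph{$\mu$-ordinary} if its Newton polygon is the lowest one allowed by these ranks. Put
\[
J=\{j: f_jf_{-j}\neq0\},\qquad e_j=\min\{e\geq1: f_{p^ej}=f_j\}.
\]
In Section~\ref{Smass} we attach a Hasse invariant $h_j$ to each $j\in J$. The weight of a point $t$ of the base is $\alpha_t=\sum_{j\in J}\ord_t h_j$. A smooth fiber has positive weight exactly when it is not $\mu$-ordinary. For a generically ordinary family, every $e_j$ is $1$ and $\alpha_t$ is the order of vanishing of the determinant of the Cartier operator.

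\subsection{Invariants of an arbitrary family}

Now let $X\to C^\circ$ be any non-isotrivial family of smooth projective curves over a smooth connected curve over $\Qb\subset\CC$. Let $G/\QQ$ be the adjoint group of its connected algebraic monodromy group, and let $\Delta$ be the set of simple roots of $G$. Let $\Sigma\subset\Delta$ consist of the roots that pair non-trivially with the Hodge cocharacter. For $\beta\in\Sigma$, let $\ell_\beta\in\QQ$ be the degree of the automorphic line bundle attached to the fundamental weight of $\beta$; see Section~\ref{Smono}. For example, if $G=\mathrm{PSp}_{2g}$, then $\Sigma$ has one element and $\ell_\beta=\deg\lambda_1$.

At a place $v$ of $\Qb$ above a large prime $p$, the family reduces to a family over $k$, and the arithmetic Frobenius $\sigma$ at $v$ permutes $\Delta$. Put
\[
e_\beta=\min\{i\geq1:\sigma^i\beta\in\Sigma\},\qquad e=\max_{\beta\in\Sigma}e_\beta,\qquad c=\sum_{\beta\in\Sigma,\ e_\beta=e}\ell_\beta .
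\]
We call a fiber of the reduction \emph{non-generic} if its Newton polygon differs from that of the generic fiber of the reduction.

\subsection{Main result}

We write $\|u\|$ for the distance from $u$ to the nearest integer.

\begin{mtheorem}\leavevmode
\begin{enumerate}
\item Let $p\nmid d$. Let $X\to C$ be a family of admissible $\mu_d$-covers of rational curves, over a smooth proper irreducible one dimensional Deligne--Mumford stack over $k$. If the generic fiber is smooth and $\mu$-ordinary, then
\begin{equation}\label{Emass}
\sum_{t\in C(k)}\frac{\alpha_t}{\#\Aut(t)}=\sum_{j\in J}(p^{e_j}-1)\deg\bE_j .
\end{equation}
\item Let $n=4$, let $X_t:y^d=x^{a_1}(x-1)^{a_2}(x-t)^{a_3}$, and put $\ell_j=\min_{1\le i\le4}\|ja_i/d\|$. For every $p\nmid d$ and $j\in J$, the invariant $h_j$ has exactly $\lfloor p^{e_j}\ell_j\rfloor$ zeros in $k-\{0,1\}$, and they are simple. If the generic curve is ordinary, then $\alpha_t=a(X_t)$ for all $t\neq0,1$.
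\item For every non-isotrivial family $X\to C^\circ$ over $\Qb$, there is an $\eta>0$ such that, at all places above all large primes $p$, we have $c>0$ and
\[
\#\{t\in C^\circ(k): X_t\text{ is non-generic}\}=c\,p^e+O(p^{e-\eta}).
\]
If the reduction is generically ordinary, then $e=1$ and $\sum_{t\in C^\circ(k)}(\alpha_t-a(X_t))=O(p^{1-\eta})$, where $\alpha_t$ is the order of vanishing of the determinant of the Cartier operator. If $G_\CC$ is a product of copies of $\mathrm{PGL}_2$, one can take $\eta=1/3$.
\end{enumerate}
\end{mtheorem}

The implied constants depend only on the family. To count isomorphism classes in part (3), divide by the degree of $C^\circ$ over its image in the coarse moduli space.

Part (1) is Theorem~\ref{Tmass}. In the ordinary case it is \eqref{ECP}, written on the base instead of on its image. Part (2) is Theorem~\ref{Tfour}. Part (3), which takes most of the work, is Theorems~\ref{Tcount} and~\ref{Tanumber}. Its proof has two steps. We first find an exact mass formula adapted to $G$. We then use Stepanov's method to show that almost all of the mass comes from points of weight one. We do not determine the true size of the error term, and we do not claim that $1/3$ is optimal.

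\subsection{Corollaries}

Corollary~\ref{Cfour} gives the asymptotic number of non-$\mu$-ordinary curves for every family branched at four points and every congruence class of $p$. For instance, for odd $d\geq3$ the family $y^d=x(x-1)(x-t)^{d-1}$ has
\[
\frac{d^2-1}{8d}\,p+O(p^{2/3})
\]
non-ordinary fibers, and all but $O(p^{2/3})$ of them have $a$-number $2$. This is an asymptotic answer to the question about common roots of hypergeometric polynomials in \cite[Remark~7.6]{CP}.

The growth need not be linear. If $f$ is a separable cubic over $\Qb$ and $p\equiv2\bmod3$, the family $y^3=f(x)(x-t)$ has asymptotically $p^2/3$ supersingular fibers; see Example~\ref{Epicard}.

\section{Background}

\subsection{De Rham cohomology}\label{SdR}

Let $\pi:X\to C$ be a family of nodal curves over a smooth proper curve, and suppose that it is smooth over a dense open set $C^\circ$. The bundle $\cH=R^1\pi_*(\cO_X\to\omega_{X/C})$ carries the Gauss--Manin connection, which has logarithmic poles and nilpotent residues outside $C^\circ$. A subbundle or a map is \emph{horizontal} if it is compatible with the connections. There are exact sequences
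\begin{equation}\label{Eseq}
0\to\bE\to\cH\to\cQ\to0,\qquad 0\to F^*\cQ\to\cH\to F^*\bE\to0,
\end{equation}
where $\bE$ is the Hodge bundle and $\cQ=\bE^\vee$. The second sequence exists in characteristic $p$, with $F$ the absolute Frobenius of $C$. It is horizontal for the canonical connections on Frobenius pullbacks. See \cite{Katz70,Illusie,Kato}.

The composite $F^*\cQ\to\cQ$ is dual to the Cartier operator, so $a(X_t)=\dim\big((F^*\cQ)_t\cap\bE_t\big)$.

For $t\in C^\circ(k)$, the fiber $\cH_t$ is the reduction of $H^1_{\rm cris}(X_t)$, whose Frobenius we denote by $\varphi$. Write $H^1_{\rm cris}(X_t)=H^+\oplus H^-$ with $H^+$ lifting $\bE_t$. Then $p^{-1}\varphi|_{H^+}\oplus\varphi|_{H^-}$ is a semilinear bijection of $H^1_{\rm cris}(X_t)$, and its reduction induces the second sequence in \eqref{Eseq}.

\subsection{The $\mu$-ordinary polygon}

For $\mu_d$-covers, these bundles split into eigenbundles. The rank of $\cQ_j$ is $f_{-j}$, and
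\begin{equation}\label{Eseqj}
0\to F^*\cQ_j\to\cH_{pj}\to F^*\bE_j\to0
\end{equation}
is exact. Let $\fo$ be the orbit of $j$ under multiplication by $p$. The rank $f_j+f_{-j}$ of $\cH_j$ is constant on $\fo$. For $0\le r\le f_j+f_{-j}$ we have
\begin{equation}\label{Emazur}
\big(\text{sum of the $r$ smallest slopes of $\varphi^{\#\fo}$ on }H^1_{\rm cris}(X_t)_j\big)\ \geq\ \sum_{i\in\fo}\max(0,r-f_{-i}),
\end{equation}
with equality at both ends of the range. The cover $X_t$ is $\mu$-ordinary when equality holds for all $j$ and $r$; see \cite{Moonen}.

\section{The mass formula for cyclic covers}\label{Smass}

\subsection{Hasse invariants}

We use the divided exterior powers of Frobenius of Goldring and Nicole \cite{GN}. They compose these maps around a whole orbit, whereas we stop when the signature first repeats.

Let $0\le r\le f_j+f_{-j}$ and $b=\min(r,f_{-j})$. The Hodge filtration and \eqref{Eseqj} give a horizontal map
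\[
\Phi^r_j:\ F^*{\textstyle\bigwedge^r}\cH_j\twoheadrightarrow F^*\big({\textstyle\bigwedge^b}\cQ_j\otimes{\textstyle\bigwedge^{r-b}}\bE_j\big)\hookrightarrow{\textstyle\bigwedge^r}\cH_{pj}.
\]
For $j\in J$, take $r=f_{-j}$ and write $j'=p^{e_j}j$. The middle term of $\Phi^r_j$ is then $F^*\det\cQ_j$. We define $h_j$ as the composite
\[
h_j:\ (\det\cQ_j)^{\otimes p^{e_j}}\to (F^{e_j-1})^*{\textstyle\bigwedge^r}\cH_{pj}\to\dots\to{\textstyle\bigwedge^r}\cH_{j'}\to\det\cQ_{j'},
\]
where the intermediate arrows are Frobenius pullbacks of the maps $\Phi^r_{p^ij}$.

\begin{proposition}\label{Pmuord}
A smooth fiber $X_t$ is $\mu$-ordinary if and only if $h_j(t)\ne0$ for all $j\in J$.
\end{proposition}

\begin{proof}
By Section~\ref{SdR}, the fiber of $\Phi_j^r$ at $t$ is the reduction of $p^{-\max(0,r-f_{-j})}\bigwedge^r\varphi$. So equality holds in \eqref{Emazur} exactly when the composite of the $\Phi^r_i$ around $\fo$ is not nilpotent at $t$.

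The left side of \eqref{Emazur} is convex in $r$. The right side is piecewise linear, with interior breaks only at the values $r=f_{-i}$ for $i\in\fo\cap J$. It is therefore enough to test these values. For such an $r$, the composite passes through the line $\det\cQ_i$ for each $i\in\fo$ with $f_{-i}=r$, and $h_i$ is the map from one of these lines to the next. It is not nilpotent exactly when all these $h_i(t)$ are non-zero.
\end{proof}

\subsection{First main result}

\begin{theorem}\label{Tmass}
If the generic fiber is smooth and $\mu$-ordinary, then \eqref{Emass} holds.
\end{theorem}

\begin{proof}
By \eqref{Eseqj}, $\deg\cH_{pj}=p\deg\cH_j$. Going around an orbit shows that $\deg\cH_j=0$, so $\deg\cQ_j=-\deg\bE_j$. By Proposition~\ref{Pmuord}, $h_j$ is not identically zero. Hence
\begin{equation}\label{Edeg}
\sum_t\frac{\ord_th_j}{\#\Aut(t)}=p^{e_j}\deg\bE_j-\deg\bE_{j'}.
\end{equation}
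Now sum over $j$, and note that $j\mapsto j'$ is a permutation of $J$.
\end{proof}

Suppose that the generic fiber is ordinary. Then $f_j$ is constant on orbits, and $h_j$ is the determinant of $F^*\cQ_j\to\cQ_{pj}$. For $j\notin J$, this map is an isomorphism and $\deg\bE_j=0$. So \eqref{Emass} reduces to the formula of \cite{CP}.

\section{Covers branched at four points}\label{Sfour}

Let $X_t:y^d=x^{a_1}(x-1)^{a_2}(x-t)^{a_3}$, with inertia $a_4$ at infinity. We work over the Fermat curve $C$ obtained by adjoining $t^{1/d}$ and $(1-t)^{1/d}$. It has degree $d^2$ over the $t$-line, with $d$ points above each of $0,1,\infty$. The family extends to a family of admissible covers over $C$.

Here $J=\{j:f_j=f_{-j}=1\}$. For $j\in J$, the numbers $u_i=\langle-ja_i/d\rangle$ lie in $(0,1)$ and have sum $2$. Put
\[
\epsilon_0=u_1+u_3-1,\quad\epsilon_1=u_2+u_3-1,\quad\epsilon_\infty=u_4+u_3-1,\qquad\theta(j)=(|\epsilon_0|,|\epsilon_1|,|\epsilon_\infty|).
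\]
The eight sums $\pm\epsilon_0\pm\epsilon_1\pm\epsilon_\infty$ are the numbers $\pm(2u_i-1)$. In particular,
\begin{equation}\label{Eangles}
\textstyle\sum_b\epsilon_b=2u_3-1,\qquad\sum_b|\epsilon_b|=\max_i|2u_i-1|=1-2\ell_j .
\end{equation}

The next lemma is known over $\CC$; see \cite{BM,EKZ}. We give a proof that is valid for every $p\nmid d$.

\begin{lemma}\label{LKS}
Let $j\in J$. Then $\deg\bE_j=d^2\ell_j$. The Kodaira--Spencer map $\kappa_j:\bE_j\to\cQ_j\otimes\Omega^1_C(\log)$ vanishes to order $d|\epsilon_b|$ at each point above $b\in\{0,1,\infty\}$, and it vanishes nowhere else.
\end{lemma}

\begin{proof}
Over $C^\circ$, the bundle $\bE_j$ is generated by $\omega_j=x^{-u_1}(x-1)^{-u_2}(x-t)^{-u_3}dx$. The order of $\omega_j$ at a boundary point is the least of its orders along the components of the fiber.

Above $t=0$, the target has two components, with coordinates $x$ and $x/t$. Over them, $\omega_j$ has orders $0$ and $-d\epsilon_0$. The case $t=1$ is the same. Above $t=\infty$, the coordinates $x$ and $x/t$ give the orders $du_3$ and $d(1-u_4)=d(u_3-\epsilon_\infty)$. By \eqref{Eangles},
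\[
\textstyle d^{-2}\deg\bE_j=u_3-\sum_b\max(0,\epsilon_b)=\frac12\big(1-\sum_b|\epsilon_b|\big)=\ell_j .
\]

Lift $\partial_t$ to $X$ by holding $x-t$ fixed near the points above $x=t$, and by holding $x$ fixed elsewhere. The two lifts differ by $\partial_x$. Since $\omega_j\omega_{-j}=dx^2/(x(x-1)(x-t))$, summing residues above $x=t$ gives
\[
\langle\kappa_j\omega_j,\omega_{-j}\rangle=\pm d\cdot\frac{dt}{t(t-1)} .
\]
As a logarithmic form on $C$, this has order $d$ above $\infty$ and order $0$ elsewhere. Replacing $j$ by $-j$ replaces $u_i$ by $1-u_i$ and $\epsilon_b$ by $-\epsilon_b$. Subtracting the orders of $\omega_j$ and $\omega_{-j}$ gives the result.
\end{proof}

\begin{theorem}\label{Tfour}
Let $p\nmid d$ and $j\in J$. Then $h_j$ has exactly $\lfloor p^{e_j}\ell_j\rfloor$ zeros $t\in k-\{0,1\}$, and they are simple. If $a_0$ is the $a$-number of the generic fiber, then
\[
a(X_t)=a_0+\#\{j\in J:e_j=1,\ h_j(t)=0\}\qquad\text{for } t\neq0,1.
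\]
In particular, if the generic fiber is ordinary, then $\alpha_t=a(X_t)$ for $t\neq0,1$, and $\sum_{t\neq0,1}a(X_t)=\sum_{j\in J}\lfloor p\ell_j\rfloor$.
\end{theorem}

\begin{proof}
For $0<i<e_j$, one of $\bE_{p^ij}$ and $\cQ_{p^ij}$ is zero, so $\Phi^1_{p^ij}$ is an isomorphism. Thus $(F^{e_j})^*\cQ_j$ is a subbundle of $\cH_{j'}$, and it is locally generated by a section $s$ with $\nabla s=0$.

Choose a local basis $\omega,\omega'$ of $\cH_{j'}$ with $\omega\in\bE_{j'}$, and write $s=A\omega+B\omega'$. Then $B$ is a local equation for $h_j$, and $A$ is a unit wherever $B$ vanishes. Let $z$ be a local parameter. Put $\partial=\partial_z$ on $C^\circ$ and $\partial=z\partial_z$ at the boundary. Projecting $\nabla_\partial s=0$ to $\cQ_{j'}$ gives
\[
A\kappa+\partial B+uB=0,
\]
where $u$ is regular and $\kappa$ is a local equation for $\kappa_{j'}$. On $C^\circ$, the function $\kappa$ is a unit, so $B$ and $\partial B$ have no common zero. Hence $h_j$ is not identically zero, and its zeros on $C^\circ$ are simple. At the boundary we have $\ord\partial B\geq\ord B$, and so $\ord B\le\ord\kappa$.

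By Lemma~\ref{LKS} and \eqref{Eangles}, the zeros on the boundary have total degree $d^2\rho$, with $0\le\rho\le1-2\ell_{j'}$. By \eqref{Edeg}, the number of zeros in $k-\{0,1\}$ is $p^{e_j}\ell_j-(\ell_{j'}+\rho)$. This is an integer, and $0<\ell_{j'}+\rho<1$. It therefore equals $\lfloor p^{e_j}\ell_j\rfloor$.

Finally, $a(X_t)=\sum_j\dim\big((F^*\cQ_j)_t\cap\bE_{pj,t}\big)$. Unless $j$ and $pj$ both lie in $J$, one of the two subspaces is zero or everything, and the summand does not depend on $t$. If both lie in $J$, then $e_j=1$, and the summand is $1$ when $h_j(t)=0$ and $0$ otherwise.
\end{proof}

\begin{corollary}\label{Cexist}
The family contains a smooth curve that is not $\mu$-ordinary if and only if $p^{e_j}\ell_j>1$ for some $j\in J$. This holds whenever $p>d$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{Pmuord} and Theorem~\ref{Tfour}. We have $\ell_j\geq1/d$, and $J$ is non-empty because the period map of the complex family is not constant.
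\end{proof}

\begin{remark}
The equality $\alpha_t=a(X_t)$ can fail at singular fibers. Take $d=5$, $a=(1,1,4,4)$ and $p\equiv-1\bmod5$. The four values of $\rho$ are $3/5,1/5,1/5,3/5$, and they come from the points above $\infty$. There, in the local parameter $t^{-1/5}$, the weight is $8$, while the genus is $4$.
\end{remark}

\section{Horizontal subbundles modulo $p$}\label{Shor}

In this section, $C$ is a smooth proper connected curve over $\Qb$, and $G$ is a connected semisimple adjoint group with simple factors $G_i$. We fix a $G$-torsor on $C$ with a logarithmic connection. We assume that the residues are nilpotent and that the monodromy is Zariski dense. A representation $V$ of $G$ gives a bundle with connection $\cV$. If $V$ is irreducible, then $\cV$ has no proper non-zero horizontal subbundle.

Any finite collection of such data is defined over a ring $\cO_K[1/n_0]$, with $K$ a number field. A subscript $k$ denotes the reduction at a place above $p$. Throughout, $p$ is large in terms of the data, and the implied constants depend only on the data.

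\subsection{Degrees and multiplicities}

\begin{lemma}\label{Lbasic}
Let $V$ be irreducible.
\begin{enumerate}
\item Every proper non-zero horizontal subbundle of $\cV_k$ has degree at most $-p$.
\item Let $\cV\to\cQ$ be a non-zero quotient bundle over $\Qb$. For every horizontal line subbundle $\cL\subset\cV_k$, the map $\cL\to\cQ_k$ is non-zero and vanishes to order $O(1)$ at each point of $C_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The horizontal subsheaves of intermediate rank and of degree at least $0$ are parametrized by a closed subscheme of a finite union of Quot schemes over $\cO_K[1/n_0]$. Its generic fiber is empty, so its fibers in large characteristic are empty. Thus the subbundle has negative degree. Its residues are nilpotent, so its determinant has a connection without poles. By the residue theorem, its degree is divisible by $p$.

(2) Cover $C$ by finitely many affine open sets. On each, choose a non-zero logarithmic vector field $\partial$ and a non-zero section $\psi$ of $\cQ^\vee\subset\cV^\vee$. By irreducibility, the sections $\nabla_\partial^i\psi$ with $i<\dim V$ span $\cV^\vee$ generically. So their span contains $f\cV^\vee$ for some function $f\ne0$. This remains true modulo $p$, and the zeros of $f$ modulo $p$ have bounded order.

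Let $s$ generate $\cL$ near $t$. Then $\nabla_\partial s=us$ with $u$ regular, and $(\nabla^i_\partial\psi)(s)=(\partial-u)^i(\psi(s))$. This has order at least $\ord_t\psi(s)-i$. Since $s(t)\neq0$, it follows that $\ord_t\psi(s)\le\dim V+\ord_tf$.
\end{proof}

\subsection{A zero estimate}

Choose an affine open set $U\subset C$ that avoids the poles, has an \'etale coordinate $z$, and trivializes the torsor. The connection is then a vector field $D$ on $U\times G$ that lifts $\partial_z$ and commutes with right translations. Embed $U$ as a closed subvariety of an affine space, and embed $G$ in $\prod\End(\fg_i)$. Degrees of functions and of subvarieties refer to these embeddings. Translations by $G$ are linear, so they preserve degrees. Subvarieties are closed, reduced, irreducible and non-empty. A subvariety is \emph{invariant} if $D$ preserves its ideal.

\begin{proposition}\label{Pzero}
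There is an $\eta_0>0$ such that no non-zero function of degree at most $p^{\eta_0}$ on $(U\times G)_k$ vanishes on an invariant subvariety.
\end{proposition}

\begin{proof}
Suppose that a non-zero function $\Psi$ of degree at most $m$, with $m\geq2$, vanishes on an invariant subvariety $\Lambda$. Call a number \emph{small} if it is at most $m^{O(1)}$. It suffices to reach a contradiction under the assumption that the small numbers below are less than $p$.

Besides B\'ezout's inequality, we use two facts. First, a subvariety $W$ is cut out by polynomials of degree at most $\deg W$, and these generate its ideal at its smooth points \cite[proof of Theorem~1]{Mumford}. Second, suppose that a polynomial $f$ in $n$ variables vanishes on the common zeros of some polynomials of degree at most $b$, where $b\geq3$. Then $f^{b^n}$ lies in the ideal that they generate \cite{Kollar}.

\smallskip
\emph{Step 1: there is a proper invariant subvariety of small degree.}
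Let $W$ be a component of $\{\Psi=0\}$ containing $\Lambda$. If $W$ is not invariant, then $D$ is not tangent to $W$ at a general point. So there is an $f$ of degree at most $\deg W$ that vanishes on $W$, while $Df$ does not. Since $Df$ vanishes on $\Lambda$, we can replace $W$ by a component of $W\cap\{Df=0\}$ containing $\Lambda$. The dimension drops, so the process ends after boundedly many steps.

\smallskip
\emph{Step 2: we may assume that each translate $W\gamma$ is equal to $W$ or disjoint from it.}
Suppose that $\emptyset\neq W\cap W\gamma\neq W$. The ideal $I=I(W)+I(W\gamma)$ is stable under $D$. If $f\in\sqrt I$, then $f^r\in I$ for a small $r$. Since $D^r(f^r)\equiv r!\,(Df)^r \bmod f$ and $r<p$, we get $Df\in\sqrt I$. So the components of $W\cap W\gamma$ are invariant, and they have small degree. We replace $W$ by one of them. Again the dimension drops.

Let $G_W=\{\gamma:W\gamma=W\}$, with its reduced structure. The map $W\to U$ is dominant, because $Dz=1$. By Step 2, each non-empty fiber is a coset $\gamma G_W$ as a set. Hence $G_W\neq G$, and the degrees of the components of $G_W$ have a small sum.

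\smallskip
\emph{Step 3: for each fixed irreducible representation $V$ of $G$, the group $G_W$ acts irreducibly on $V_k$.}
Suppose that $G_W$ preserves a proper non-zero subspace $V_0$. For $(t,\gamma)\in W$, the subspace $\gamma V_0$ depends only on $t$. So the ratios of its Pl\"ucker coordinates generate a purely inseparable extension of $k(U)$ inside $k(W)$. This extension is trivial, because $Dz=1$ shows that $z$ is not a $p$th power in $k(W)$. Thus $\gamma V_0$ defines a subbundle of $\cV_k$, and this subbundle is horizontal because $W$ is invariant.

The Pl\"ucker coordinates are polynomials of bounded degree in $\gamma$. Restrict them to a curve in $W$ of small degree that dominates $U$, obtained as a general linear section. This shows that the degree of the subbundle is at least $-m^{O(1)}$, which contradicts Lemma~\ref{Lbasic}(1).

\smallskip
\emph{Step 4: conclusion.}
Apply Step 3 to the $\fg_i$ and to the $\fg_i^\vee\otimes\fg_j$ with $i\neq j$. It shows that the $\fg_i$ are irreducible and pairwise non-isomorphic $G_W$-modules. So $\mathrm{Lie}\,G_W$ is a sum of some of them. It omits at least one, say $\fg_1$, and then $G_W\to G_1$ has zero differential.

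If the image were infinite, some coordinate of $G_1$ would be non-constant on a curve of small degree in $G_W$. Its differential would vanish on that curve, so its degree there would be at least $p$. This is impossible. So the image is finite, and its order is small, hence prime to $p$.

Jordan's theorem holds for finite linear groups of order prime to $p$. It gives an abelian subgroup of the image, of index at most a constant $b$ that depends only on $\dim G$. In any non-zero representation of $G_1$, the orbit of an eigenvector of this subgroup spans a $G_W$-stable subspace of dimension at most $b$. This contradicts Step 3 for a fixed irreducible representation of $G_1$ of dimension greater than $b$.
\end{proof}

\subsection{Intersections in codimension two}

Let $V$ be a non-trivial irreducible representation, and let $Y$ be the closed orbit in the space $\bP(V)$ of lines in $V$. Let $\cY\subset\bP(\cV)$ be the associated bundle over $C$.

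\begin{proposition}\label{Pstep}
Let $Z\subset\cY$ be a closed subset of codimension at least $2$, defined over $\Qb$. There is an $\eta>0$ such that, for every horizontal line subbundle $\cL\subset\cV_k$ whose fibers lie in $\cY_k$,
\[
\#\{t\in C(k):\cL_t\in Z_k\}=O\big(p^{-\eta}\,|\deg\cL|\big).
\]
\end{proposition}

\begin{proof}
Since $|\deg\cL|\geq p$, we may ignore $O(1)$ points, and so we may shrink $U$. Let $r=\dim Y$. We may assume that $Z$ dominates $C$, so that $r\geq2$.

Let $R_m$ be the degree $m$ part of the homogeneous coordinate ring of $Y_k$. Let $A_L$ be the space of functions of degree at most $L$ on $U_k$. Then $\dim(A_L\otimes R_m)\gg Lm^r$. The connection gives an operator $D:A_L\otimes R_m\to A_{L+O(1)}\otimes R_m$.

The generic fiber of $Z$ has dimension at most $r-2$. By Noether normalization, after shrinking $U$, we can choose linear coordinates on $V$ each of which satisfies, on $Z$, a monic homogeneous equation over $\cO(U)$ and the first $r-1$ coordinates. These equations reduce any monomial of degree $m$ to a combination of $O(m^{r-2})$ fixed monomials, with coefficients in $A_{O(m)}$. Hence vanishing on $Z_k$ imposes $O((L+m)m^{r-2})$ linear conditions on $A_L\otimes R_m$.

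Take $L=m^2$ and $T=\lfloor\varepsilon m^2\rfloor$, where $\varepsilon>0$ is a small constant and $m$ is large. Requiring that $\Psi,D\Psi,\dots,D^{T-1}\Psi$ vanish on $Z_k$ imposes $O(\varepsilon m^{r+2})$ conditions on $\Psi\in A_L\otimes R_m$. So there is a solution $\Psi\neq0$.

Let $v_0$ be a highest weight vector. The function $(t,\gamma)\mapsto\Psi(t,\gamma v_0)$ on $(U\times G)_k$ is non-zero, and has degree $O(m^2)$. The inverse image of the section $\cL$ under the smooth map $U\times G\to U\times Y$ is an invariant subvariety. Choose $m$ of size $p^\eta$, with $0<2\eta<\min(\eta_0,1)$. Then $\Psi|_\cL\neq0$ by Proposition~\ref{Pzero}.

Now $\Psi|_\cL$ is a rational section of $\cL^{-m}$ with $O(m^2)$ poles. So it has at most $m|\deg\cL|+O(m^2)$ zeros. If $s$ is a local generator of $\cL$ and $\nabla_{\partial_z}s=us$, then $(D^i\Psi)(s)=(\partial_z-mu)^i\Psi(s)$. As $T\le p$, the section $\Psi|_\cL$ vanishes to order at least $T$ at every $t\in U(k)$ with $\cL_t\in Z_k$. The number of such $t$ is therefore $O(|\deg\cL|/m+1)$.
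\end{proof}

\begin{proposition}\label{Pthird}
Suppose that $Y=\bP^1\times\bP^1$, with $G$ acting through two factors $G_1,G_2\simeq\mathrm{PGL}_2$. Suppose that each of the two $\bP^1$-bundles has a section over $\Qb$ whose normal bundle has negative degree. Then Proposition~\ref{Pstep} holds with $\eta=1/3$.
\end{proposition}

\begin{proof}
It suffices to show that $\Psi|_\cL=0$ implies $p\ll m^3$. We may assume that $m\le p^{1/3}$.

View $\Psi$ as a bihomogeneous form over $k(C)$, and view $\cL$ as a point $(y_1,y_2)$ over $k(C)$. The height of a form or of a point is the degree of the map from $C_k$ to projective space given by its coefficients. By Lemma~\ref{Lbasic}(1) for $\fg_i$, each $y_i$ has height $\gg p$.

Replace $\Psi$ by an irreducible factor that vanishes at $(y_1,y_2)$. It has bidegree $(m_1,m_2)$ with $m_i=O(m)$, and it has height $O(m^2)$ by Gauss's lemma. If some $m_i$ were zero, then $y_1$ or $y_2$ would have height $O(m^2)$. So $m_1,m_2\geq1$.

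The form $D\Psi$ also vanishes at $(y_1,y_2)$. If $\Psi$ does not divide $D\Psi$, their resultant in the second variable is a non-zero form of height $O(m^3)$ with root $y_1$. This gives $p\ll m^3$.

Otherwise $\Psi$ spans a horizontal line. If $m_1=m_2=1$, then Lemma~\ref{Lbasic}(1), applied to $\Psi^2$ and $\fg_1\otimes\fg_2$, gives $p\ll m^2$. By symmetry, we may therefore suppose that $m_2\geq2$. The discriminant of $\Psi$ in the second variable is non-zero, because $m_2<p$. It is a binary form of height $O(m^3)$ and of degree $2b=2m_1(m_2-1)<p$. It spans a horizontal line subbundle $\cL'$ of the bundle of binary forms of degree $2b$, and $-\deg\cL'\ll m^3$.

The given section of the first $\bP^1$-bundle is not horizontal. If the discriminant vanished along it to order $i$, with $0<i<p$, then its derivative would vanish to order exactly $i-1$. This is impossible, since $\cL'$ is horizontal. So $\cL'$ maps non-trivially to the $b$th power of the normal bundle of the section, and $\deg\cL'<0$. As in Lemma~\ref{Lbasic}, $p$ divides $\deg\cL'$. Hence $p\ll m^3$.
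\end{proof}

\section{The number of non-generic curves}\label{Scount}

\subsection{The monodromy group}\label{Smono}

Let $X\to C^\circ$ be a non-isotrivial family over $\Qb$. Let $H$ be the first rational cohomology group of a Hodge generic complex fiber, and let $M\subset\mathrm{GL}(H)$ be its Mumford--Tate group.

A finite \'etale cover of $C^\circ$ multiplies the number of non-generic fibers by its degree. We define $\ell_\beta$ on such a cover and divide by the degree. So we may assume that $X$ extends to a nodal family over the proper curve $C$, and that the algebraic monodromy group is connected. This group is then normal in $M^{\rm der}$ \cite[Theorem~1]{Andre}. Thus $M^{\rm ad}=G\times G'$ over $\QQ$, and the monodromy is dense in $G$ and trivial in $G'$.

Fix a maximal torus and a Borel subgroup $B$ of $M_{\Qb}$, with simple roots $\Delta_M\supset\Delta$. Let $\mu$ be the dominant conjugate of the Hodge cocharacter. It has weight $1$ on a subspace $H^+$, which corresponds to $H^{1,0}$, and weight $0$ on a complement $H^-$. By the theorem of the fixed part, the Hodge filtration on each representation of $G'$ is constant. By Torelli's theorem, $\Sigma=\{\beta\in\Delta:\langle\beta,\mu\rangle\ne0\}$ is therefore non-empty.

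The group $M$ is the stabilizer of finitely many Hodge tensors. We include among them the $M$-equivariant projectors from $\End(H)$ to the Lie algebras of the $\QQ$-simple factors of $G'$. The de Rham components of the tensors are horizontal, and they are defined over $\Qb$ by \cite{Deligne}. The frames of $\cH$ that respect them form an $M$-torsor over all of $C$, because $\cH$ is the canonical extension and the local monodromies are unipotent elements of $M$. \'Etale locally there are such frames with $\bE=H^+$, since the orbit of $H^+$ in the Grassmannian is closed. In particular, Section~\ref{Shor} applies to the induced $G$-torsor.

Fix $N\geq1$ such that $N\varpi_\beta$ is in the root lattice for every fundamental weight $\varpi_\beta$. For $\beta\in\Delta_M$, let $V_\beta$ be the irreducible representation of $M^{\rm ad}$ with lowest weight $-N\varpi_\beta$. Let $Y_\beta\subset\bP(V_\beta)$ be the closed orbit, and let $S_\beta\subset Y_\beta$ be its irreducible $B$-stable divisor. Let $\mathrm{pr}:V_\beta\to Q_\beta$ be the projection to the lowest weight space of $\mu$.

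\begin{lemma}\label{Lflag}
The map $\mathrm{pr}$ preserves the cone over $Y_\beta$. If $\langle\beta,\mu\rangle\neq0$, then $\dim Q_\beta=1$, and $\mathrm{pr}$ has divisor $NS_\beta$ on $Y_\beta$. Otherwise, $\mathrm{pr}$ vanishes on $Y_\beta$ only in codimension at least $2$.
\end{lemma}

\begin{proof}
The first claim holds because $\mathrm{pr}$ is a limit of scalar multiples of the operators $\mu(z)$. The coordinate of the lowest weight vector has divisor $NS_\beta$, and every other weight is at least $-N\varpi_\beta+\beta$. This gives the second claim. If $\langle\beta,\mu\rangle=0$, then the reflection $s_\beta$ fixes $\mu$. The zero locus of $\mathrm{pr}$ then lies in the two distinct irreducible divisors $S_\beta$ and $s_\beta S_\beta$.
\end{proof}

The Hodge filtration gives quotient bundles $\cV_\beta\to\cQ_\beta$. For $\beta\in\Sigma$, it also gives an irreducible divisor $\cS_\beta\subset\cY_\beta$, and we define
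\[
\ell_\beta=-\tfrac1N\deg\cQ_\beta .
\]

\subsection{The mass formula for $G$}

From now on we reduce at a place above a large prime $p$, and we drop the subscript $k$. We also write $\sigma$ for the Frobenius of the Witt ring $W(k)$. The twist of $V_\beta$ by $\sigma$ is $V_{\sigma\beta}$. The next lemma is a version, over a curve, of constructions in \cite{Kisin,Zhang}.

\begin{lemma}\label{Lzip}
For $t\in C^\circ(k)$, there is a frame $H^1_{\rm cris}(X_t)\simeq H\otimes W(k)$ respecting the tensors, in which $\varphi=\gamma\sigma\mu(p)$ with $\gamma\in M(W(k))$. For $\beta\in\Delta_M$, there is a horizontal map on $C$
\[
\Phi_\beta:F^*\cV_\beta\twoheadrightarrow F^*\cQ_\beta\hookrightarrow\cV_{\sigma\beta},
\]
whose second arrow is the inclusion of a subbundle. It respects the cones over the closed orbits. At $t\in C^\circ(k)$, it is the reduction of $p^{N\langle\varpi_\beta,\mu\rangle}\gamma\sigma\mu(p)$.
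\end{lemma}

\begin{proof}
Lift $t$ to an algebraic point of $C^\circ(W(k))$, and choose a frame of the torsor there with $\bE=H^+$. By Section~\ref{SdR}, $\gamma=\varphi\,\mu(p)^{-1}\sigma^{-1}$ is an automorphism of the lattice. Hodge classes on abelian varieties over number fields are compatible with the $p$-adic comparison isomorphism \cite{Blasius}. Hence $\varphi$ fixes the tensors, and $\gamma\in M(W(k))$.

Now take a local frame on $C$ with $\bE=H^+$. The second sequence in \eqref{Eseq} is then given by a morphism to $\mathrm{GL}(H)/R$, where $R$ is the unipotent radical of the stabilizer of $\sigma H^-$. At the points of $C^\circ$, its values lie in the closed subvariety $M/(M\cap R)$. As $C$ is reduced and $C^\circ$ is dense, the morphism factors through this subvariety.

Lift it locally to a morphism $\gamma$ to $M$, and put $\Phi_\beta=\gamma\circ\sigma\circ\mathrm{pr}$. This does not depend on the lift, since $M\cap R$ acts trivially on $\sigma Q_\beta$. It respects the cones by Lemma~\ref{Lflag}. Finally, $V_\beta$ is a direct summand of a sum of tensor spaces on $H$. The second arrow of $\Phi_\beta$ is induced by the corresponding tensor powers of the horizontal isomorphisms of graded pieces in \eqref{Eseq}. So it is horizontal and independent of the frame.
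\end{proof}

Let $\beta\in\Sigma$ and $\beta'=\sigma^{e_\beta}\beta$. Composing the maps $\Phi$ as in Section~\ref{Smass} gives
\[
h_\beta:\cQ_\beta^{\otimes p^{e_\beta}}\to\cV_{\beta'}\to\cQ_{\beta'}.
\]
We factor its divisor as follows. Let $\cL_{\beta,1}=F^*\cQ_\beta\subset\cV_{\sigma\beta}$. Given the horizontal line subbundle $\cL_{\beta,i}\subset\cV_{\sigma^i\beta}$, let $E_{\beta,i}$ be the divisor of zeros of $\cL_{\beta,i}\to\cQ_{\sigma^i\beta}$. By Lemma~\ref{Lbasic}(2), this map is non-zero and $E_{\beta,i}$ has bounded multiplicities. Put
\[
\cL_{\beta,i+1}=F^*\big(\cL_{\beta,i}(E_{\beta,i})\big)\subset F^*\cQ_{\sigma^i\beta}\subset\cV_{\sigma^{i+1}\beta}.
\]
This is again a horizontal line subbundle, and its fibers lie in the closed orbit. By Lemma~\ref{Lbasic}(1), all these line bundles have negative degree. It follows that $\ell_\beta>0$, that $h_\beta\neq0$, and that
\begin{equation}\label{Efactor}
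|\deg\cL_{\beta,i}|\le Np^i\ell_\beta,\qquad\Div h_\beta=\sum_{i=1}^{e_\beta}p^{e_\beta-i}E_{\beta,i}.
\end{equation}

\begin{proposition}\label{PmassG}
Put $w_t=\frac1N\sum_{\beta\in\Sigma}\ord_th_\beta$. Then
\[
\sum_{t\in C(k)}w_t=\sum_{\beta\in\Sigma}(p^{e_\beta}-1)\ell_\beta .
\]
For $t\in C^\circ(k)$, the fiber $X_t$ is non-generic if and only if $w_t>0$.
\end{proposition}

\begin{proof}
The formula follows from $\deg\Div h_\beta=N(p^{e_\beta}\ell_\beta-\ell_{\beta'})$.

Let $\nu_t$ be the dominant Newton cocharacter of $\gamma\sigma\mu(p)$ \cite{Kottwitz}. It is $\sigma$-invariant, and its weights on a representation are the slopes of Frobenius. Let $\bar\mu$ be the average of the dominant cocharacters in the $\sigma$-orbit of $\mu$. The two agree on the characters of $M$, so $\bar\mu-\nu_t=\sum c_\beta\beta^\vee$, with $c_\beta=\langle\varpi_\beta,\bar\mu-\nu_t\rangle$.

Let $\fo\subset\Delta_M$ be the $\sigma$-orbit of $\beta$. The least slope on $\bigoplus_{\xi\in\fo}V_\xi$ is $-N\langle\varpi_\beta,\nu_t\rangle$. By Lemma~\ref{Lzip}, $c_\beta\geq0$, with equality exactly when the composite of the $\Phi_\xi$ around $\fo$ is not nilpotent at $t$. If $\fo$ meets $\Sigma$, this means that $h_\xi(t)\neq0$ for all $\xi\in\fo\cap\Sigma$.

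Let $q$ be the trace form of $H$, so that $q(\nu_t)$ is the sum of the squares of the slopes of $X_t$. Newton polygons rise under specialization \cite[Theorem~2.3.1]{Katz79}. By strict convexity, $X_t$ has the generic polygon exactly when $q(\nu_t)$ takes its generic value.

The number $q(\nu_t)$ is a sum of contributions from the center, from the $\QQ$-simple factors of $G'$, and from $G$. The first is constant. The Lie algebra of a $\QQ$-simple factor of $G'$ gives an $F$-isocrystal on $C^\circ$ with a basis of horizontal sections. Frobenius has a constant matrix in this basis, so its slopes are constant. On this Lie algebra, $q$ is a multiple of the Killing form, so this contribution is constant too.

It remains to compare the components in $G$, which we still denote by $\nu_t$ and $\bar\mu$. A root $\beta\in\Delta$ has $\langle\beta,\bar\mu\rangle>0$ exactly when its orbit meets $\Sigma$. If $w_t=0$, then $q(\bar\mu-\nu_t,\bar\mu)=0$. So $q(\bar\mu-\nu_t)=-q(\bar\mu-\nu_t,\nu_t)\le0$, and $\nu_t=\bar\mu$. This is the case for all but finitely many $t$. If $w_t>0$, then
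\[
q(\bar\mu)-q(\nu_t)=\sum_{\beta\in\Delta}c_\beta\,q(\beta^\vee,\bar\mu+\nu_t)>0.\qedhere
\]
\end{proof}

\subsection{Removing the weights}

\begin{theorem}\label{Tcount}
There is an $\eta>0$ such that $\sum_{w_t\neq1}w_t=O(p^{e-\eta})$. The number of non-generic fibers is $cp^e+O(p^{e-\eta})$, and $c>0$. If $G_\CC$ is a product of copies of $\mathrm{PGL}_2$, one can take $\eta=1/3$.
\end{theorem}

\begin{proof}
Write $\cL_\beta=\cL_{\beta,e_\beta}$. By Lemma~\ref{Lflag}, $D_\beta=\frac1NE_{\beta,e_\beta}$ is the pullback of $\cS_{\beta'}$ along the section $\cL_\beta$ of $\cY_{\beta'}$. It is an integral divisor with bounded multiplicities. By \eqref{Efactor}, a point $t$ with $w_t\notin\{0,1\}$ is of at least one of three kinds.

\emph{First kind: $t$ lies on $E_{\beta,i}$ for some $i<e_\beta$.} Here $\sigma^i\beta\notin\Sigma$. By Lemma~\ref{Lflag}, Proposition~\ref{Pstep} and \eqref{Efactor}, the divisor $E_{\beta,i}$ has $O(p^{i-\eta})$ points. Hence $p^{e_\beta-i}E_{\beta,i}$ has degree $O(p^{e-\eta})$.

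\emph{Second kind: $t$ is a multiple point of some $D_\beta$.} We may assume that $t\in U$. If $f$ is a local equation of $\cS_{\beta'}$, then $f$ and $Df$ both vanish at $\cL_{\beta,t}$. In characteristic zero, the irreducible divisor $\cS_{\beta'}$ is not invariant, because the monodromy is dense in $G$ and $G$ acts transitively on $Y_{\beta'}$. So the locus $f=Df=0$ has codimension at least $2$. By Proposition~\ref{Pstep}, there are $O(p^{e-\eta})$ such points.

\emph{Third kind: $t$ lies on $D_\beta$ and on $D_\xi$, with $\beta\neq\xi$.} The weights of $\mu$ on $\mathrm{Lie}\,G$ lie in $\{-1,0,1\}$, so each simple factor of $G_\CC$ has at most one root in $\Sigma$. Hence $V_{\beta'}\otimes V_{\xi'}$ is irreducible, with closed orbit $Y_{\beta'}\times Y_{\xi'}$. Apply Proposition~\ref{Pstep} to $\cL_\beta\otimes\cL_\xi$ and $Z=\cS_{\beta'}\times_C\cS_{\xi'}$. Again there are $O(p^{e-\eta})$ such points.

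Since the $D_\beta$ have bounded multiplicities, this proves the first claim. The count follows from Proposition~\ref{PmassG}, because each non-zero weight is at least $1/N$.

Suppose that all the simple factors are $\mathrm{PGL}_2$. Then each $Y_\beta$ is a line. So there are no points of the first kind, and there are $O(1)$ of the second. For the third kind we can use Proposition~\ref{Pthird}, because the section $\cS_{\beta'}$ has a normal bundle of degree $-2\ell_{\beta'}<0$.
\end{proof}

\begin{theorem}\label{Tanumber}
Suppose that the reduction is generically ordinary. Let $\alpha_t$ be the order of vanishing of the determinant of the Cartier operator. Then $e=1$, and $\sum_{t\in C^\circ(k)}(\alpha_t-a(X_t))=O(p^{1-\eta})$, with $\eta$ as in Theorem~\ref{Tcount}.
\end{theorem}

\begin{proof}
We use the notation of the proof of Proposition~\ref{PmassG}, for the whole group $M$. Since all $c_\beta\geq0$, we have $q(\nu_t)\le q(\bar\mu)\le q(\mu)$. For an ordinary fiber, the outer terms are equal. So $\bar\mu=\mu$ and $e=1$.

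In a local frame, the subbundle $F^*\cQ\subset\cH$ is therefore a map to the $M$-orbit $Y$ of $H^-$ in the Grassmannian. The determinant of the projection to $H/H^+$ is a Pl\"ucker coordinate on $Y$ that does not vanish on the open $B$-orbit. So its divisor is $\sum m_\beta S_\beta$. Here $\beta$ runs over the roots in $\Delta_M$ with $\langle\beta,\mu\rangle=1$, and $S_\beta$ is pulled back along $Y\to Y_\beta$.

The root vector $X_\beta$ maps $H^-$ to $H^+$ and kills $H^+$. The graphs of the maps $zX_\beta:H^-\to H^+$, together with their limit $s_\beta H^-$, form the Schubert curve dual to $S_\beta$. The Pl\"ucker degree of this curve is the rank of $X_\beta$, which also equals $\dim(s_\beta H^-\cap H^+)$. So this dimension is $m_\beta$. The $B$-orbit of $s_\beta H^-$ is dense in $S_\beta$. Hence every subspace in $S_\beta$ meets $H^+$ in dimension at least $m_\beta$.

The pullback of $NS_\beta$ to $C$ is the divisor of the map $F^*\cQ_{\sigma^{-1}\beta}\to\cQ_\beta$. It is zero if $\beta\notin\Delta$, since both line bundles then have degree zero. Thus $\alpha_t=\sum_{\beta\in\Sigma}m_{\sigma\beta}\ord_tD_\beta=O(w_t)$. If $w_t=1$, then for one $\beta$ we have $\alpha_t=m_\beta\le a(X_t)$. The reverse inequality always holds, because a determinant vanishes to order at least the corank. Theorem~\ref{Tcount} bounds the contribution of the other points.
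\end{proof}

\section{Examples}

\subsection{Four branch points}

We use the notation of Section~\ref{Sfour}.

\begin{corollary}\label{Cfour}
Fix $d$ and $a=(a_1,\dots,a_4)$. Let $J_0\subset J$ contain one index for each value of the ordered triple $\theta(j)$, and let $e=\max_{j\in J} e_j$. The number of $t\in k-\{0,1\}$ for which $X_t$ is not $\mu$-ordinary is
\[
\sum_{j\in J_0}\ell_j\,p^{e_j}+O(p^{e-1/3}).
\]
\end{corollary}

\begin{proof}
The eigenspaces $H_j$ have dimension at most $2$. So each simple factor of $G_\CC$ is $\mathrm{PGL}(H_j)$ for some $j$, and its root lies in $\Sigma$ exactly when $j\in J$. Every $j\in J$ gives a factor, since $\kappa_j\neq0$.

If two indices in $J$ give the same factor, then their Kodaira--Spencer maps have the same divisor, so they have the same triple $\theta$. Conversely, the periods of $\omega_j$ satisfy a hypergeometric equation with exponent differences $\theta(j)$, and these differences determine its projective monodromy. So $\Sigma$ is in bijection with $J_0$.

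Frobenius acts by $j\mapsto pj$, so $e_\beta=e_j$. Lemma~\ref{LKS} gives $\ell_\beta=\ell_j$. The generic fiber is $\mu$-ordinary by Theorem~\ref{Tfour}, and the result follows from Theorem~\ref{Tcount}.
\end{proof}

\begin{example}
Let $d\geq3$ be odd and $a=(1,1,d-1,d-1)$. Every $j\neq0$ lies in $J$, so the family is generically ordinary for all $p\nmid d$. For $0<j<d$ we have $\theta(j)=(0,0,|1-2j/d|)$ and $\ell_j=\|j/d\|$. So there are $\frac{d^2-1}{8d}p+O(p^{2/3})$ non-ordinary fibers. By Theorem~\ref{Tfour}, their $a$-numbers add up to $\frac{d^2-1}{4d}p+O(1)$. Each $a$-number is even, because $h_j$ and $h_{-j}$ have the same zeros by Poincar\'e duality. Hence all but $O(p^{2/3})$ of these fibers have $a$-number $2$.
\end{example}

\subsection{A family of Picard curves}

\begin{example}\label{Epicard}
Let $f\in\Qb[x]$ be a separable cubic, and let $X_t:y^3=f(x)(x-t)$. The fundamental group of the base is normal in the pure braid group on four strands, whose image in $\mathrm{PU}(2,1)$ is a lattice \cite{DM}. The family is not isotrivial, so $G=\mathrm{PU}(2,1)$. The two simple roots are exchanged by $\sigma$ exactly when $p\equiv2\bmod3$, and one of them lies in $\Sigma$.

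The number $\ell_\beta$ is the degree of the eigenbundle generated by $dx/y$. Computing as in Lemma~\ref{LKS}, this form has order $0$ at the roots of $f$ and order $1/3$ at $t=\infty$. So $\ell_\beta=1/3$.

For $p\equiv1\bmod3$, there are thus $p/3+O(p^{1-\eta})$ non-ordinary fibers. For $p\equiv2\bmod3$, the generic slopes are $0,0,\frac12,\frac12,1,1$, and the only other possible polygon is the supersingular one. There are $p^2/3+O(p^{2-\eta})$ supersingular fibers.
\end{example}

\section{Other work}

The closest work on cyclic covers is by Lin, Mantovan and Singhal \cite{LMS}. For four branch points, odd $d$ and $p>3d$, they show that a smooth non-$\mu$-ordinary curve exists. If moreover some $e_j$ equals $1$, they find at least $\lfloor p/d\rfloor-1$ of them. They also prove existence results for more branch points. Theorem~\ref{Tfour} and Corollaries~\ref{Cexist} and~\ref{Cfour} sharpen their four point results.

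When $e_j=1$, the invariant $h_j$ is a truncated hypergeometric polynomial, and the simplicity of its zeros is essentially known; see \cite{Bouw,LMS} and \cite[Remark~7.5]{CP}. Our proof of simplicity is Igusa's \cite{Igusa}. Blache \cite{Blache} proved that the generic abelian cover of $\bP^1$ of degree prime to $p$ is $\mu$-ordinary.

Bogo and Li \cite{BL} compute the number of zeros of each partial Hasse invariant on certain Teichm\"uller curves. For the curve $W_{13}$ and inert $p$, they deduce that the number of supersingular points lies between $3p/4+O(1)$ and $p+O(1)$. The gap comes from possible common zeros of the two invariants. Theorem~\ref{Tcount} shows that the number is $p+O(p^{2/3})$. Morita \cite{Morita} studies the common factors of two particular hypergeometric polynomials according to the class of $p$ modulo $8$.

Hasse invariants for the $\mu$-ordinary locus were constructed in \cite{GN,KW}. In rank two, the maps $\Phi^1_j$ correspond to the essential Frobenius of Tian and Xiao \cite{TX}.

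The use of Stepanov's method for solutions of differential equations modulo $p$ goes back to Mit'kin and to Heath-Brown \cite{HB}. Ghosh and Ward \cite{GW} applied it to the roots in $\mathbf F_p$ of truncated hypergeometric series. In Proposition~\ref{Pzero}, Step 1 follows the zero estimates of transcendence theory, as in \cite{Nesterenko}, and Step 2 imitates the construction of the Picard--Vessiot torsor.

\end{document}
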